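\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\EOL}{\textsc{EndOfLine}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Rank-2 Bimatrix Games: Exhaustive Search is\\ Essentially Optimal in Every Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A Nash equilibrium of a $k\times n$ game $(A,B)$ can be found by trying $\binom{k+n}{k}$ pairs of supports, and in
polynomial time if $rank(A+B)=1$. We show that already at rank $2$ the first method is optimal up to a constant factor in
the exponent, however unbalanced the game is, provided that \EOL\ needs exponential time. This follows from an
unconditional reduction. There is a constant $C$ such that an \EOL\ instance of size $s$ can be embedded in a rank-$2$
game of size $k\times n$ whenever $C\le k\le n$ and $\binom{k+n}{k}\ge 2^{Cs}$. In particular, under this hypothesis, computing
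an equilibrium is not fixed-parameter tractable in the number of rows, or in the ranks of $A$ and $B$. The known running
time $n^{O(k)}$ for these parameters has the right form. Without the restriction on $A+B$, the same bounds hold for
$n^{-6}$-approximate equilibria and polynomially bounded payoffs. Hence the exponent $O(k)$ of the approximation schemes
for rank-$k$ games is optimal even on games with only $k$ rows. The reduction is short and self-contained.
\end{abstract}

\section{Introduction}
A finite game between two players is given by a pair of $k\times n$ payoff matrices $(A,B)$, where we take $k\le n$. It
always has a Nash equilibrium \cite{nash}, and one can be found by testing each of the $\binom{k+n}{k}$ pairs of supports of
equal size. Since the problem is $\mathcal{PPAD}$-complete \cite{dgp,cdt}, much effort has gone into finding
parameters of a game that allow one to do better. Two notions of low rank stand out.

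The first is the rank of the payoff matrices themselves. Lipton, Markakis and Mehta \cite{lmm} solve a game in time
$n^{O(k)}$ if both $A$ and $B$ have rank at most $k$, and Garg, Jiang and Mehta \cite{gjm} need this for only one of
them. The simplest such games are those with $k$ rows. Hermelin, Huang, Kratsch and Wahlstr\"om \cite{hhkw} showed that
these are fixed-parameter tractable if the number of distinct payoffs of the row-player is taken as a second
parameter. This leaves the question of whether time $f(k)\cdot\poly(n)$ is possible in general, as it is for zero-sum
games \cite{meg}.

The second notion, due to Kannan and Theobald \cite{kt}, is the rank of $A+B$, called the rank of the game. They gave an
approximation scheme for every fixed rank. Alon, Lee, Shraibman and Vempala \cite{alsv} compute an
$\epsilon$-approximate equilibrium of a rank-$k$ game in time $(1/\epsilon)^{O(k)}\poly(n)$. Adsul, Garg, Mehta and
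Sohoni \cite{agms} solved rank-$1$ games exactly in polynomial time. They also reduced a rank-$k$ game to a
$k$-dimensional fixed point problem, and asked whether this leads to an efficient algorithm. Mehta \cite{mehta} proved
that rank $3$ is $\mathcal{PPAD}$-hard. Hardness of rank $2$ has been announced by Chen et al.\ (see \cite[Section 1]{agmss}).

These hardness results exclude a polynomial time algorithm. They do not exclude a fixed-parameter or a subexponential one,
and they say nothing about games with few rows. Finer lower bounds need a quantitative assumption. The accepted one is the
exponential time hypothesis for $\mathcal{PPAD}$ of Babichenko, Papadimitriou and Rubinstein \cite{bpr}. Rubinstein
\cite{rub} used it to obtain a quasi-polynomial lower bound for approximate equilibria of general games, and Golowich
\cite{gol} has sharpened that bound. To our knowledge, no lower bound was known for finding an equilibrium of a game with
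a bounded or very slowly growing number of rows.
\\ \\
\noindent{\bf Our contributions.}
We determine the complexity of computing an equilibrium for every shape of game, up to a constant factor in the exponent
and subject to the hypothesis. The main result, Theorem \ref{th_main}, is a reduction from \EOL, the defining problem of
$\mathcal{PPAD}$. It turns an instance of size $s$ into a $k\times n$ game of rank at most $2$, for \emph{any} prescribed
$k\le n$ such that $k$ exceeds an absolute constant and $\log\binom{k+n}{k}$ exceeds a constant multiple of $s$. So a constant
number of rows suffices if there are $2^{O(s/k)}$ columns, and at the other extreme the game has size $O(s)\times O(s)$.

Suppose that \EOL\ needs time $2^{\Omega(s)}$. Then rank-$2$ games need time $\binom{k+n}{k}^{\Omega(1)}$, and in particular
they cannot be solved in time $f(k)n^{o(k)}$ or $2^{o(n)}$ (Theorem \ref{th_strong}). The two notions of low rank
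therefore do not help even in combination, and the passage from rank $1$ to rank $2$ is one from polynomial time to
exhaustive search. A second game, built from the same instance, shows that $\epsilon$-approximate equilibria of games with
$k$ rows need time $(1/\epsilon)^{\Omega(k)}$. Neither the algorithms of \cite{lmm,gjm} nor the approximation schemes of
\cite{kt,alsv} can then be extended to any unbounded rank. The hypothesis in \cite{bpr,rub} is weaker, since it allows
polylogarithmic losses in the exponent. Under it we still exclude time $2^{\poly(k)}n^{k^{1-\delta}}$ for every $\delta>0$
(Theorem \ref{th_weak}).

The obstacle is that the usual reductions spend a strategy of \emph{each} player on every gate of a circuit. In Section
\ref{sec_net} we introduce \emph{table networks}, in which one real variable does the work of $t$ gates by means of tables
of size $2^{O(t)}$. We show that \EOL\ reduces to finding an approximate fixed point of a network with $O(s/t+1)$ nodes, only
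two of which receive feedback. In Sections \ref{sec_exact} and \ref{sec_approx} we convert a network into a game in two ways. In
both, a node costs a constant number of rows, and the tables are stored in the columns. The lower bounds are derived in Section
\ref{sec_lower}, where we also compare the proof with the earlier ones.

\section{Games and End-of-Line}
\subsection{Preliminaries}
{\bf Notations.} Logarithms are to the base $2$. We write $[E]$ for the number that is $1$ if the condition $E$ holds and $0$
otherwise, and $\mathcal L$ for the bit length of a game. The degree of $\poly(\cdot)$ never depends on $k$. Boolean
gates have at most two inputs.

In the game $(A,B)$ the row-player chooses a probability vector $x$ and the column-player a probability vector $y$. They
receive $x^TAy$ and $x^TBy$. The profile $(x,y)$ is an \emph{$\epsilon$-approximate equilibrium} if neither player can gain more
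than $\epsilon$ by deviating, and a \emph{Nash equilibrium} if this holds with $\epsilon=0$. It is \emph{$\epsilon$-well-supported} if
every pure strategy played with positive probability earns at most $\epsilon$ less than a best response. When we speak of
computing an approximate equilibrium, the payoffs lie in $[0,1]$. The following is known \cite{cdt}.

\begin{lemma}\label{le_ws}
Let $0<\epsilon\le1$. From an $\epsilon^2/8$-approximate equilibrium of a game with payoffs in $[0,1]$, an
$\epsilon$-well-supported one can be computed in polynomial time.
\end{lemma}
\begin{proof}
For each player, the pure strategies that earn over $\epsilon/2$ less than a best response have total probability at most
$\epsilon/4$. Delete them and rescale. This changes the payoff of every pure strategy by at most $\epsilon/4$. \qed
\end{proof}

Duplicating rows or columns does not change the rank of a game. An exact or approximate equilibrium of the larger game
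gives one of the original game, by adding up the probabilities of the copies. We use this to enlarge a game to a
prescribed size.

\subsection{The Source Problem and the Hypotheses}
An instance of \EOL\ consists of Boolean circuits $S,P:\{0,1\}^q\to\{0,1\}^q$. Its \emph{size} $s$ is $q$ plus the number of
gates. We identify $\{0,1\}^q$ with $\{0,\dots,N-1\}$, where $N=2^q$. There is an arc from $u$ to $v$ if $u\ne v$, $S(u)=v$ and
$P(v)=u$. The vertex $0$ has an outgoing arc and no incoming arc. A \emph{solution} is another vertex that lies on exactly one
arc. We use the following two hypotheses.

\begin{description}
\item[PETH \cite{bpr,rub}.] There is a constant $a$ such that \EOL\ cannot be solved in time $O(2^{s/\log^a s})$.
\item[PETH$^+$.] There is a constant $\delta_0>0$ such that \EOL\ cannot be solved in time $O(2^{\delta_0 s})$.
\end{description}

The second is the stronger one. It is the direct analogue of the exponential time hypothesis for satisfiability, stated in terms
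of instance size \cite{ipz}. Neither is used before Theorem \ref{th_strong}.

\section{Table Networks}\label{sec_net}
A \emph{table network} with $m$ nodes and width $W$ consists of tables
$T_{ji}:\{0,\dots,W\}\to\mathbb Z_{\ge0}$, for $1\le i,j\le m$, such that
\begin{equation}\label{eq_net}
\sum_{i=1}^m\max_d T_{ji}(d)\le W\ \ \text{for all } j,\qquad\text{and}\qquad T_{ji}=0\ \ \text{whenever } i\ge j\ge3.
\end{equation}
Every table is extended to $[0,W]$ by linear interpolation between consecutive integers. The network defines a map
$F:[0,W]^m\to[0,W]^m$ by
\[
F_j(\tau)=\sum_{i=1}^m T_{ji}(\tau_i).
\]
By (\ref{eq_net}), every node other than $1$ and $2$ depends only on earlier nodes. We call $\tau\in[0,W]^m$ a \emph{near-fixed
point} if $|\tau_j-F_j(\tau)|\le1$ for all $j$. The aim of this section is the following proposition.

\begin{proposition}\label{pr_net}
There is a constant $c\geq 1$ with the following property. Given an \EOL\ instance of size $s$ and an integer $t\ge1$, one can construct
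in time $\poly(s,2^t)$ a table network with $2\le m\le c(s/t+1)$ nodes and width $W=16\cdot4^t$, such that a solution can be
computed in polynomial time from any near-fixed point.
\end{proposition}

We first reduce to a labeling of a planar grid. Next we show how a point of that grid can be read from a few imprecise
numbers. Then we assemble the network.

\subsection{A Planar Labeling}
Let $\mathcal G=\{0,\dots,32N-1\}^2$. A point $X\in\mathcal G$ is \emph{revealing} if $\lfloor X_1/32\rfloor$ and
$\lfloor X_2/32\rfloor$ are the same vertex and this vertex is a solution. The next lemma is a form of the reduction of
Chen and Deng \cite{cd}. We prove it because we need the circuit to have linear size.

\begin{lemma}\label{le_plane}
One can construct in polynomial time a circuit of size $O(s)$ that computes labels $\sigma_1,\sigma_2:\mathcal G\to\{-1,+1\}$
with the following properties.
\begin{enumerate}
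\item $\sigma_i(X)=+1$ if $X_i=0$, and $\sigma_i(X)=-1$ if $X_i=32N-1$.
\item Let $\mathcal K\subseteq\mathcal G$ be a non-empty set of points, any two of which differ by at most $1$ in each
coordinate. If no point of $\mathcal K$ is revealing, then $\sigma_1$ or $\sigma_2$ is constant on $\mathcal K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v^+$ and $v^-$ be the successor and the predecessor of the vertex $v$, each equal to $v$ if the arc is missing. Divide the
square $[0,N]^2$ into closed unit cells, and name each cell by its lower left corner $(u,v)$. To the east, west, north and south
sides of this cell we assign the numbers
\[
\begin{array}{ll}
f_E=[v\le u]-[v^+\le u],\qquad & f_W=[v<u]-[v^+<u],\\[2pt]
f_N=[u^-\le v]-[u\le v], & f_S=[u^-<v]-[u<v].
\end{array}
\]
They describe the flow obtained by drawing each arc from the diagonal along a row, and back to the diagonal along a column.
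A side shared by two cells gets the same number from both, and the sides on the boundary of the square get $0$. Further,
\[
f_E-f_W+f_N-f_S=[u^-=v]-[v^+=u].
\]
The right side is non-zero only if $u=v$ and this vertex lies on exactly one arc. Call the cell $(v,v)$ \emph{bad} if $v$ is a
solution, and call all other cells \emph{good}.

On each good cell we define a function $\theta$ by bilinear interpolation of its values at the corners:
\[
\begin{array}{l|cccc}
 & \ SW\ & \ SE\ & \ NW\ & NE\\ \hline
\text{cell }(0,0)& 1/2&1&0&0\\
\text{other good cells}\ &0&f_S&-f_W&\ f_S-f_E=f_N-f_W
\end{array}
\]
The cell $(0,0)$ has $f_E=1$ and $f_N=0$. Hence, along every side other than the west and south sides of that cell, $\theta$ is
linear with integer end values, and its increment is determined by the number assigned to the side. So two good cells agree
modulo $1$ wherever they meet. Within a cell, both partial derivatives of $\theta$ are at most $1$ in absolute value. For a point
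$p$ of a good cell, let $g(p)$ be the unit vector at the angle $225^\circ+360^\circ\theta(p)$.

\begin{claim}
For every such $p$ there is a direction $d\in\{\pm e_1,\pm e_2\}$ that makes an angle of at most $45^\circ$ with $g(p)$ and does
not point out of $[0,N]^2$ at $p$.
\end{claim}
\begin{proof}
This is clear in the interior of the square. At the origin the angle of $g$ is $45^\circ$, and we take $e_1$. On the open west side
of the cell $(0,0)$ it lies between $225^\circ$ and $405^\circ$, and we take $-e_2$ or $e_1$. On the open south side it lies between
$45^\circ$ and $225^\circ$, and we take $e_2$ or $-e_1$. At any other boundary point $\theta$ is an integer, so the angle is
$225^\circ$, and one of $-e_1,-e_2$ does not point out. \qed
\end{proof}

For $X\in\mathcal G$ put $p(X)=(X+(\frac12,\frac12))/32$. This point lies in a bad cell exactly when $X$ is revealing. Where the
first property does not prescribe $\sigma_i(X)$, let it be $+1$ if $p(X)$ lies in a good cell and $g_i(p(X))>0$, and $-1$ otherwise.
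The labels are a fixed function of the last five bits of $X_1$ and $X_2$ and of a constant number of comparisons. The
comparisons involve four evaluations of $S$ and $P$. So the circuit has size $O(s)$.

Let $\mathcal K$ be as in the second property. Define $p^\circ$ as follows. Put $p^\circ_i=0$ if some $X\in\mathcal K$ has
$X_i=0$, put $p^\circ_i=N$ if some $X\in\mathcal K$ has $X_i=32N-1$, and put $p^\circ_i=(1+\min_{X\in\mathcal K}X_i)/32$ otherwise.
For each $X\in\mathcal K$, the point $p^\circ$ lies in the good cell that contains $p(X)$, and $\|p(X)-p^\circ\|_1\le3/32$. So
the angle between $g(p(X))$ and $g(p^\circ)$ is less than $45^\circ$.

Let $d=\pm e_i$ be the direction given by the claim at
$p^\circ$. Then $g_i(p(X))$ is non-zero and has the sign of $d$ for all $X\in\mathcal K$. As $d$ does not point out at $p^\circ$, the
first property does not prescribe the opposite sign anywhere on $\mathcal K$. Hence $\sigma_i$ is constant on $\mathcal K$. \qed
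\end{proof}

\subsection{Reading a Coordinate from Imprecise Numbers}
A coordinate of a grid point has about $q$ bits, while a node of the network is accurate only to about $t$ bits. We spread the
coordinate over several nodes, in such a way that at most one of them is ever between two digits.

Let $R=2^t$ and $U=10R+5$. Note that $R$ is even and that $U+30\le W=16\cdot4^t$. The \emph{value} of a string of $h$ digits from
$\{0,\dots,R-1\}$ is its position in the reflected Gray code. The empty string has value $0$, and
\begin{equation}\label{eq_gray}
val(d_1,\dots,d_h)=d_1R^{h-1}+
\begin{cases}
val(d_2,\dots,d_h)&\text{if $d_1$ is even},\\
R^{h-1}-1-val(d_2,\dots,d_h)&\text{if $d_1$ is odd}.
\end{cases}
\end{equation}
The $l$-th digit of the value in base $R$ is $d_l$ or $R-1-d_l$, according to the parity of $d_1+\dots+d_{l-1}$. So the value is
computed by a circuit of size $O(ht)$.

Define $Z:[0,W]\to[0,U]$ to be $U\cdot(d\bmod2)$ on the interval $[10d,10d+5]$ for $0\le d<R$, to be $0$ on $[10R,W]$, and to be
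linear on the intervals in between. It takes integer values at integers, so it is a table. The open intervals $(10d,10d+5)$ with
$1\le d<R$ are called \emph{joints}. For $a\in\{1,\dots,5\}$, the $a$-th \emph{reader} assigns to $u\in[0,W]$ the digit
\[
D_a(u)=|\{d\ :\ 1\le d<R,\ u\ge10d+a\}|.
\]
We say that $u$ \emph{blurs} reader $a$ if $10d+a-1<u<10d+a$ for some $1\le d<R$. If it does not, then
$D_a(\lfloor u\rfloor)=D_a(u)=D_a(\lceil u\rceil)$. A number outside the joints blurs no reader, and all readers assign it the same
digit. A number in the joint $(10d,10d+5)$ blurs at most one reader, and every reader assigns it $d-1$ or $d$.

\begin{lemma}\label{le_read}
Let $u_1,\dots,u_h\in[0,W]$ satisfy $|u_{l+1}-Z(u_l)|\le1$ for all $l<h$, and let $V_a=val(D_a(u_1),\dots,D_a(u_h))$.
\begin{enumerate}
\item If $u_1\le1$ then every $V_a$ is $0$. If $u_1\ge U-1$ then every $V_a$ is $R^h-1$. In both cases no $u_l$ lies in a joint.
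\item The numbers $V_1,\dots,V_5$ differ by at most $1$, and at most one reader is blurred by any of $u_1,\dots,u_h$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $h$, the empty string being trivial. In both cases of the first part, $u_1$ is outside the joints and
$Z(u_1)=0$. So $u_2\le1$, and the remaining digits have value $0$. The first digit is $0$ in the first case, and it is the odd number
$R-1$ in the second. Now apply (\ref{eq_gray}).

For the second part, suppose first that $u_1$ is outside the joints. Then all readers have the same first digit, and the assertion
follows from that for $u_2,\dots,u_h$.

Suppose next that $u_1\in(10d,10d+5)$. If $d$ is even then $u_2\le1$, and if $d$ is odd then
$u_2\ge U-1$. By the first part, $u_2,\dots,u_h$ blur no reader, and their digits have value $0$ or $R^{h-1}-1$ respectively. In both cases
(\ref{eq_gray}) gives $V_a=dR^{h-1}-1$ if the first digit is $d-1$, and $V_a=dR^{h-1}$ if it is $d$. \qed
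\end{proof}

\subsection{The Network}
Let $h=\lceil(q+5)/t\rceil$. Let $\Gamma$ be the following Boolean circuit. It receives two strings of $h$ digits, computes their
values, and keeps the leading $q+5$ of the $ht$ bits of each. This gives a point $X\in\mathcal G$. It then outputs the two bits
$[\sigma_i(X)=+1]$. By Lemma \ref{le_plane} its size is $O(s+t)$. List its gates in topological order, and cut the list into
$O(s/t+1)$ \emph{blocks} of at most $t$ consecutive gates. A block reads at most $2t$ wires from outside itself.

We use five copies of $\Gamma$, one for each reader. Every wire $w$ of every copy is \emph{owned} by a node. It has a $0/1$-table, which
is evaluated, with interpolation, at the value of the owner. We write $w(\tau)\in[0,1]$ for the result. The nodes are of three kinds,
listed in the following order.

\begin{itemize}
\item {\em Coordinate nodes.} For $i=1,2$ there is a chain of $h$ nodes, with values $u_{i,1},\dots,u_{i,h}$. The first nodes of the two
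chains are the nodes $1$ and $2$ of the network. For $l\ge2$, the map $F$ assigns $Z(u_{i,l-1})$ to the $l$-th node of chain $i$. The
$l$-th node of chain $i$ owns, in copy $a$, the $t$ input wires for the $l$-th digit of string $i$. Their tables are the bits of $D_a$.

\item {\em Block nodes.} There is one node for each block of each copy. If the block reads the outside wires $w_0,w_1,\dots$, then $F$
assigns to its node the number
\[
1+3\sum_l 2^l\,w_l(\tau).
\]
The node owns the outputs of the gates of the block. On the arguments $3b$, $3b+1$ and $3b+2$, the table of such a wire is its value when
the outside wires carry the bits of $b$. On the arguments that do not arise in this way it is $0$.

\item {\em Voting nodes.} For $i=1,2$ there is a node with value $v_i$, to which $F$ assigns
\[
\min(u_{i,1},U)+6\sum_{a=1}^5 o_{a,i}(\tau).
\]
Here $o_{a,i}$ is the $i$-th output wire of copy $a$.
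\end{itemize}
Finally, the feedback is given by $F_i(\tau)=\min(U,\max(0,v_i-15))$ for $i=1,2$.

Each of these expressions is a sum of interpolated integer tables of single nodes; the constant $1$ is regarded as a table of node
$1$. For a given node, the maxima of its tables add up to at most $\max(U+30,\,3\cdot4^t)\le W$. Only the nodes $1$ and $2$ depend on
later nodes. So (\ref{eq_net}) holds, and the number of nodes is $O(s/t+1)$. Observe that a block node may receive different
information from each of the earlier nodes at no extra cost. This is why no nodes are spent on routing wires between blocks.
\\

\noindent{\bf Proof of Proposition \ref{pr_net}}:\\
Let $\tau$ be a near-fixed point. Both chains satisfy the assumption of Lemma \ref{le_read}. Let $X^a\in\mathcal G$ be the point that
$\Gamma$ computes from the digits $D_a(u_{i,l})$. The points $X^1,\dots,X^5$ differ by at most $1$ in each coordinate. We show that one of
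them is revealing, which proves the proposition.

Call a reader \emph{sharp} if no coordinate node blurs it. At least three readers are sharp. If $a$ is sharp, then $w(\tau)$ is exactly
the correct bit for every input wire $w$ of copy $a$. The same follows for all wires of that copy, by induction over the blocks. Indeed,
if the outside wires of a block carry exactly the bits of $b$, then the value of its node lies in $[3b,3b+2]$, where its tables are
constant. Hence $o_{a,i}(\tau)=[\sigma_i(X^a)=+1]$ for every sharp $a$.

Suppose that no $X^a$ is revealing. By Lemma \ref{le_plane} there is an $i$ such that $\sigma_i(X^a)$ is the same for all sharp $a$. Write
$u=u_{i,1}=\tau_i$. There are two cases.

\vspace{0.15cm}
\noindent{\bf Case 1} - The common label is $+1$. If $u<U-1$, then $v_i\ge u+18-1$, and so $F_i(\tau)\ge\min(U,u+2)>u+1$. This is impossible.
Hence $u\ge U-1$. By Lemma \ref{le_read} we get $X^a_i=32N-1$ for all $a$, so the label is $-1$, a contradiction.

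\vspace{0.15cm}
\noindent{\bf Case 2} - The common label is $-1$. Then $v_i\le u+12+1$, and so $F_i(\tau)\le\max(0,u-2)$. As $F_i(\tau)\ge u-1$, this forces
$u\le1$. Hence $X^a_i=0$ for all $a$, so the label is $+1$, a contradiction. \qed

\section{Rank-2 Games and Exact Equilibria}\label{sec_exact}
Fix a table network. In both of our games a column is a pair $(j,d)$ of a node and an argument of its tables. The column-player
represents the value $\tau_j$ by mixing the two integers next to it. All interpolated tables of $\tau_j$ are then linear functions of
this mixed strategy. In this section a convex cost enforces such a representation.

Let $V=mW$, $K=2V^2$ and $\rho=1/(4K^2+1)$. For $j\ge3$ the argument $d$ ranges over $0,\dots,W$. For $j=1,2$ it ranges over
$0,\dots,V$, and we extend the tables of these two nodes by their value at $W$. For a mixed strategy $y$ put $z=my$, and define the
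linear forms
\[
\begin{array}{ll}
\mu_j(z)=\sum_d z_{j,d},\qquad & \Phi_j(z)=\sum_{i,d}T_{ji}(d)\,z_{i,d},\\[4pt]
\pi_j(z)=\sum_d d\,z_{j,d}, & \kappa(z)=\sum_j\rho^j\sum_d d^2z_{j,d}.
\end{array}
\]
For a parameter $\lambda\in[0,V]^2$, let $r_\lambda(z)$ be the largest absolute value among the $2m$ residuals
\[
\mu_j(z)-1\ \ (1\le j\le m),\qquad \pi_j(z)-\lambda_j\ \ (j=1,2),\qquad \pi_j(z)-\Phi_j(z)\ \ (j\ge3).
\]
Let $\tau^*$ be obtained by evaluating the network from $\lambda$. That is, $\tau^*_j=\lambda_j$ for $j=1,2$, and $\tau^*_j=F_j(\tau^*)$ for
$j\ge3$. Choose an integer $e_j$ such that $e_j$ and $e_j+1$ are arguments of node $j$ and $e_j\le\tau^*_j\le e_j+1$. Let $z^*$ be the
vector whose $j$-th part is the probability distribution on $\{e_j,e_j+1\}$ with mean $\tau^*_j$. Then $z^*/m$ is a mixed strategy,
$\Phi_j(z^*)=F_j(\tau^*)$ for all $j$, and $r_\lambda(z^*)=0$.

\begin{lemma}\label{le_lp}
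The vector $z^*$ is the unique minimizer of $\kappa(z)+r_\lambda(z)$ over $z\ge0$.
\end{lemma}
\begin{proof}
Fix $z\ge0$ and write $r=r_\lambda(z)$. Define
\[
\eta_j=|\mu_j(z)-1|+|\pi_j(z)-\tau^*_j|,\qquad g_j=\sum_d(d-e_j)(d-e_j-1)z_{j,d}.
\]
Every term of $g_j$ is non-negative, and the mass $o_j$ of the $j$-th part of $z$ outside $\{e_j,e_j+1\}$ is at most $g_j/2$.

\begin{claim}
$\sum_d|z_{j,d}-z^*_{j,d}|\le2V(\eta_j+g_j)$.
\end{claim}
\begin{proof}
Write $e=e_j$. Evaluating $\pi_j-e\mu_j$ at $z$ and at $z^*$ gives
\[
z_{j,e+1}-z^*_{j,e+1}=(\pi_j(z)-\tau^*_j)-e(\mu_j(z)-1)-\sum_{d\ne e,e+1}(d-e)z_{j,d},
\]
which is at most $V(\eta_j+o_j)$ in absolute value. The form $(e+1)\mu_j-\pi_j$ gives the same bound for $z_{j,e}-z^*_{j,e}$. The
other arguments contribute $o_j$. The total is at most $2V\eta_j+(2V+1)o_j$. \qed
\end{proof}

For $j\ge3$ we have $|\pi_j(z)-\tau^*_j|\le r+|\Phi_j(z)-\Phi_j(z^*)|$, and $\Phi_j$ involves only earlier nodes, with coefficients at most
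$V$. For $j=1,2$ we have $|\pi_j(z)-\tau^*_j|\le r$. By the claim, for all $j$,
\[
\eta_j\le2r+K\sum_{i<j}(\eta_i+g_i).
\]
Let $H=\sum_j\rho^j\eta_j$ and $G=\sum_j\rho^jg_j$. Multiply the last inequality by $\rho^j$ and sum over $j$. Since
$\sum_{l\ge1}\rho^l=1/(4K^2)$, we get $H\le r/(2K^2)+(H+G)/(4K)$, and therefore
\begin{equation}\label{eq_H}
KH\le r/K+G/2.
\end{equation}
The identity $d^2=(d-e)(d-e-1)+(2e+1)d-e(e+1)$ shows that $\sum_d d^2(z_{j,d}-z^*_{j,d})\ge g_j-K\eta_j$. Together with (\ref{eq_H})
this gives
\[
\kappa(z)+r-\kappa(z^*)\ \ge\ G-KH+r\ \ge\ G/2+(1-1/K)\,r.
\]
The right side is non-negative. If it is zero, then $G=r=0$, so $H=0$ by (\ref{eq_H}), and $z=z^*$ by the claim. \qed
\end{proof}

Now we define the game $(A,B)$. For each node $j$ and each sign $\varsigma=\pm1$ there are two rows, a \emph{mass row} and a
\emph{position row}. Against the mixed strategy $y=z/m$, they give the following payoffs:
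\[
\begin{array}{l|c|c}
&\text{row-player}&\text{column-player}\\ \hline
\text{mass row}&\kappa+\varsigma(\mu_j-1)&-\kappa-\varsigma(\mu_j-1)\\
\text{position row, }j\ge3&\ \kappa+\varsigma(\pi_j-\Phi_j)\ &\ -\kappa-\varsigma(\pi_j-\Phi_j)\\
\text{position row, }j=1,2\ &\kappa+\varsigma(\pi_j-\Phi_j)&-\kappa-\varsigma\pi_j
\end{array}
\]
These are affine functions of $y$, and the entries of $A$ and $B$ are their values at the pure strategies. The entries have
$O(m\log V)$ bits.

\begin{proposition}\label{pr_exact}
The game $(A,B)$ has $4m$ rows, at most $4mW$ columns and rank at most $2$. If $(x,y)$ is a Nash equilibrium and $z=my$, then
$(\pi_1(z),\dots,\pi_m(z))$ is a fixed point of $F$.
\end{proposition}
\begin{proof}
There are $2(V+1)+(m-2)(W+1)\le4mW$ columns. The only non-zero rows of $A+B$ are the four that represent $\pm\Phi_1$ and $\pm\Phi_2$.
So the rank is at most $2$.

Let $(x,y)$ be an equilibrium, and put $\lambda_j=\Phi_j(z)$ for $j=1,2$. Since $z$ has total mass $m$ and all table entries are at most
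$W$, we have $\lambda\in[0,V]^2$. Let $A_\lambda$ be the matrix obtained from $A$ by replacing $\Phi_j$ with the constant $\lambda_j$ in
the position rows of the nodes $j=1,2$. For every mixed strategy $y'=z'/m$, the largest entry of $A_\lambda y'$ is
$\kappa(z')+r_\lambda(z')$.

We have $A_\lambda y=Ay$, so $x$ is a best response to $y$ in $A_\lambda$. Further, $A_\lambda$ differs from $-B$
by a constant in each row, so $y$ minimizes $x^TA_\lambda y'$ over all $y'$. Taking $y'=z^*/m$, we get
\[
\kappa(z)+r_\lambda(z)=x^TA_\lambda y\le x^TA_\lambda y'\le\kappa(z^*)+r_\lambda(z^*).
\]
By Lemma \ref{le_lp}, $z=z^*$. Hence $\pi_j(z)=\tau^*_j$ for all $j$. For $j=1,2$ we have
$\tau^*_j=\lambda_j=\Phi_j(z^*)=F_j(\tau^*)\le W$, and for $j\ge3$ the equation $\tau^*_j=F_j(\tau^*)$ holds by definition. \qed
\end{proof}

\section{Approximate Equilibria}\label{sec_approx}
The game of the last section has exponentially small coefficients. This cannot be avoided, because games of rank $2$ have a
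fully polynomial approximation scheme \cite{kt}. If we drop the restriction on $A+B$, then small integers suffice.

Let $M=8mW^2$. The game $(A',B')$ has the rows $(j,b)$ with $b\in\{0,1\}$, and the columns $(i,d)$ with $d\in\{0,\dots,W\}$. Here $i$ and
$j$ range over the nodes. The payoffs are
\[
\begin{array}{l}
A'_{(j,b),(i,d)}=M\,[i=j]+b\,\bigl(T_{ji}(d)-[i=j]\,d\bigr),\\[4pt]
B'_{(j,b),(i,d)}=-[i=j]\,\bigl(M+(d-bW)^2\bigr).
\end{array}
\]
They are integers in $[-2M,2M]$. The terms with $M$ make both players spread their probability over all nodes. The row-player
proposes a value for node $j$ by mixing its two rows, and the column-player rounds it to the neighboring integers.

\begin{proposition}\label{pr_approx}
Let $\eta=1/(8m)$. From an $\eta$-well-supported equilibrium $(x,y)$ of $(A',B')$, a near-fixed point of $F$ can be computed in
polynomial time.
\end{proposition}
\begin{proof}
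Let $x_j=x_{j,0}+x_{j,1}$ and $y_j=\sum_d y_{j,d}$. The row $(j,b)$ earns $My_j+bG_j$, where
\[
G_j=\sum_{i,d}T_{ji}(d)\,y_{i,d}-\sum_d d\,y_{j,d}\ \in[-W,W].
\]
Every column of node $j$ earns between $-2Mx_j$ and $-Mx_j$.

\begin{claim}
For all $j$ we have $x_j\ge1/(4m)$ and $|my_j-1|\le1/(4W)$.
\end{claim}
\begin{proof}
If $x_j>0$, then comparing a played row of node $j$ with the row $(i,0)$ gives $My_j+W\ge My_i-\eta$ for all $i$. So
\begin{equation}\label{eq_y}
y_j\ge\max_i y_i-\frac1{4mW}>0.
\end{equation}
Choose $j$ with $x_j\ge1/m$. By (\ref{eq_y}) some column of node $j$ is played, so $-Mx_j\ge-2Mx_i-\eta$ for all $i$. Hence
$x_i\ge1/(4m)$ for all $i$. Consequently (\ref{eq_y}) holds for every $j$, and all $y_j$ are within $1/(4mW)$ of their average $1/m$. \qed
\end{proof}

Put $\xi_j=Wx_{j,1}/x_j\in[0,W]$. The column $(j,d)$ earns $-x_j(d-\xi_j)^2$ plus a term that does not depend on $d$. Some integer is within
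$1/2$ of $\xi_j$. So a played column satisfies $(d-\xi_j)^2\le1/4+4m\eta<1$, which means that $d$ is $\lfloor\xi_j\rfloor$ or
$\lceil\xi_j\rceil$.

Define $\tau_j=\sum_d d\,y_{j,d}/y_j$. Since the tables are linear between consecutive integers,
\[
mG_j=\sum_i my_i\,T_{ji}(\tau_i)-my_j\,\tau_j.
\]
By the claim, this differs from $F_j(\tau)-\tau_j$ by at most $(F_j(\tau)+\tau_j)/(4W)\le1/2$.

Suppose that $F_j(\tau)-\tau_j>1$. Then $G_j>1/(2m)>\eta$, so the row $(j,0)$ is not played. Hence $\xi_j=W$ and $\tau_j=W$, which
contradicts $F_j(\tau)\le W$. In the same way, $F_j(\tau)-\tau_j<-1$ would give $\tau_j=0$, which contradicts $F_j(\tau)\ge0$. So $\tau$ is a
near-fixed point. \qed
\end{proof}

\section{Lower Bounds}\label{sec_lower}
\subsection{The Reduction for a Prescribed Shape}
It remains to choose the block size $t$ according to the shape of the game.

\begin{theorem}\label{th_main}
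There is a constant $C$ with the following property. Given an \EOL\ instance of size $s$, and integers $k,n$ with
\[
C\le k\le n\qquad\text{and}\qquad\binom{k+n}{k}\ge2^{Cs},
\]
one can construct two $k\times n$ games in time $\poly(n)$.
\begin{enumerate}
\item The first has rank at most $2$. A solution of the instance can be computed in polynomial time from any Nash equilibrium of it.
\item The second has payoffs in $[0,1]$ with a common denominator at most $2n^2$. A solution can be computed in polynomial time from any
$n^{-6}$-approximate equilibrium of it.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $c$ be the constant of Proposition \ref{pr_net}, and put $b=1024c$ and $C=6b$. We have
\[
Cs\le\log\binom{k+n}{k}\le k\log\frac{2en}{k}\le3k\log\frac{2n}{k},
\]
so $2^{2bs/k}\le2n/k$. Also $s\le2n$. Apply Proposition \ref{pr_net} with $t=\lceil bs/k\rceil$. Then
\[
4m\le4c\Bigl(\frac kb+1\Bigr)\le\frac k{128}\qquad\text{and}\qquad
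4mW\le\frac k{128}\cdot16\cdot4\cdot2^{2bs/k}\le n.
\]
Both $(A,B)$ and $(A',B')$ have at most $4m$ rows and at most $4mW$ columns. We enlarge them to size $k\times n$ by duplicating
strategies. The first part now follows from Propositions \ref{pr_net} and \ref{pr_exact}.

For the second part, replace each payoff $p$ of $(A',B')$ by $(p+2M)/(4M)$. The denominator is $4M=32mW^2\le2n^2$. Since
$n\ge4mW\ge512$, we have $n^{-6}\le(16n^2)^{-2}/8$. So Lemma \ref{le_ws} turns an $n^{-6}$-approximate equilibrium into a
$1/(16n^2)$-well-supported one. In the original units its error is at most
\[
\frac{4M}{16n^2}\le\frac{32mW^2}{256m^2W^2}=\frac1{8m}.
\]
Now apply Propositions \ref{pr_approx} and \ref{pr_net}. \qed
\end{proof}

\subsection{Running Times}
Consider the following two problems for $k\times n$ games.
\begin{itemize}
\item[$(E)$] Find a Nash equilibrium of a game of rank at most $2$.
\item[$(A)$] Find an $n^{-6}$-approximate equilibrium of a game whose payoffs lie in $[0,1]$ and have a common denominator at most $2n^2$.
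\end{itemize}
Both can be solved in time $\binom{k+n}{k}\poly(\mathcal L)$. Indeed, the Lemke-Howson algorithm \cite{lh}, with lexicographic tie-breaking,
ends at a complementary basis. Such a basis is specified by a set of rows and a set of columns of the same size, and we may try all of them.

A \emph{shape} is an unbounded, polynomial time computable function $k(n)$ with $k(1)=1$ and $k(n+1)-k(n)\in\{0,1\}$. It may grow as fast
as $n$ or arbitrarily slowly.

\begin{theorem}\label{th_strong}
Assume PETH$^+$. There is a constant $\gamma>0$ such that the following hold for every function $f$ and every shape.
\begin{enumerate}
\item Neither $(E)$ nor $(A)$ can be solved in time $f(k)\,n^{\gamma k}\,\poly(\mathcal L)$.
\item Neither $(E)$ nor $(A)$ can be solved in time $\binom{k+n}{k}^{\gamma}\poly(\mathcal L)$ on the games with $k=k(n)$. In particular, neither
can be solved in time $2^{\gamma n}\poly(\mathcal L)$ on $n\times n$ games.
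\item An $\epsilon$-approximate equilibrium of a $k\times n$ game cannot be found in time $f(k)\,(1/\epsilon)^{\gamma k}\,\poly(\mathcal L)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\gamma=\delta_0/(12C)$. In each case we use the supposed algorithm to solve \EOL\ in time $O(2^{\delta_0s})$.

For the first and third parts, let $k\ge C$ be a constant and put $n=k\,2^{\lceil Cs/k\rceil}$. Then
$\binom{k+n}{k}\ge(n/k)^k\ge2^{Cs}$, so Theorem \ref{th_main} applies. Take $\epsilon=n^{-6}$. The total time is $O(n^{6\gamma k+c'})$, where
$c'$ does not depend on $k$. This is $O(2^{(\delta_0/2+Cc'/k)s})$, and it suffices to choose $k\ge2Cc'/\delta_0$.

For the second part, let $\beta(n)=\binom{k(n)+n}{n}$, and choose the least $n$ with $\beta(n)\ge2^{Cs}$. For large $s$ we have $k(n)\ge C$.
Since the shape is unbounded, $\beta$ grows faster than any polynomial. As $\beta(n-1)<2^{Cs}$, it follows that $n=2^{o(s)}$. Further,
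$\beta(n)\le4n\,\beta(n-1)$. So the total time is $2^{\gamma Cs+o(s)}$. For square games, note that $\binom{2n}{n}\ge2^n$. \qed
\end{proof}

If a game has $k$ rows, then $A$, $B$ and $A+B$ all have rank at most $k$. Hence Theorem \ref{th_strong} shows that the exponents in
\cite{lmm,gjm,alsv} are optimal up to constant factors. It also gives a sharp boundary. Games with a bounded number of rows are solvable in
polynomial time, while by the second part no shape admits a polynomial time algorithm, or even a fully polynomial approximation scheme.

\begin{remark}
Change every payoff of a game in $(A)$ by at most $n^{-6}/2$. A Nash equilibrium of the new game is an $n^{-6}$-approximate equilibrium of
the old one. So the bounds for $(A)$ also hold for finding an exact equilibrium after any perturbation of this size.
\end{remark}

The weaker hypothesis gives nearly the same conclusion, provided that $f$ does not grow too fast.

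\begin{theorem}\label{th_weak}
Assume PETH, and let $0<\delta\le1$. Neither $(E)$ nor $(A)$ can be solved in time $2^{\poly(k)}n^{k^{1-\delta}}\poly(\mathcal L)$. An
$\epsilon$-approximate equilibrium of a $k\times n$ game cannot be found in time $2^{\poly(k)}(1/\epsilon)^{k^{1-\delta}}\poly(\mathcal L)$.
\end{theorem}
\begin{proof}
Let $a\ge0$ be the constant of PETH. Apply Theorem \ref{th_main} with $k=\lceil(\log s)^{(a+1)/\delta}\rceil$ and
$n=k\,2^{\lceil Cs/k\rceil}$, and take $\epsilon=n^{-6}$. The logarithm of the total time is
$\poly(k)+O(k^{1-\delta}\log n)=O(s/\log^{a+1}s)$, which contradicts PETH. \qed
\end{proof}

\subsubsection{Comparison with Earlier Approaches.}
Several ingredients of the proof are known. Drawing the lines of an \EOL\ instance in the plane is due to Chen and Deng \cite{cd}; the
angle $\theta$ only serves to dispense with their crossing gadget. Labels consisting of one sign per coordinate, and a majority vote
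over several copies of a circuit, appear in \cite{dfhm}, and the use of several copies goes back to \cite{dgp}. Folding one long coordinate into
many short ones is the idea of the snake embedding of \cite{cdt}, and the terms with $M$ in Section \ref{sec_approx} are the generalized
matching pennies of \cite{dgp,cdt}.

The passage from a rank-$2$ game to a zero-sum game with two parameters is that of
\cite{agms,agmss}. Evaluating a circuit by a linear program with rapidly decreasing costs is Mehta's idea \cite{mehta}. Trading exponentially
large tables for a small parameter is a standard device for decision problems \cite{chkx}.

The new point is that this last device can be made to work inside a fixed point problem, with only a constant factor lost. Two things make
it possible. First, a continuous variable that encodes many bits must sometimes lie between two code words, and all the variables could do so
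at once. Lemma \ref{le_read} confines this to one node in each chain, even in the presence of errors. So five copies of the circuit suffice,
whatever the number of nodes. Second, the values of the nodes are carried by the player who has many strategies, so that all $m^2$ tables
cost only $O(m)$ rows.

We do not claim the $\mathcal{PPAD}$-hardness of rank-$2$ games or of inverse polynomial approximation as new, although
the case $t=1$ proves both, with games of linear size.

\section{Conclusion}
In this paper we embedded \EOL\ into rank-$2$ games of any shape, using a number of support pairs that is only exponential in the size of the
instance. If \EOL\ needs exponential time, then the complexity of finding a Nash equilibrium of a $k\times n$ game is
$\binom{k+n}{k}^{\Theta(1)}$ for every rank from $2$ onwards. Low rank of the payoff matrices then gives no fixed-parameter algorithm, for exact
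equilibria or for inverse polynomial accuracy.

The lower bounds are conditional, and we have not determined the constant in the exponent. For fixed $k$, enumerating the vertices of a best
response polytope takes time about $n^{\lfloor k/2\rfloor}$, while our constant $\gamma$ is far smaller than $1/2$. Is $k/2$ the true exponent? It
would also be good to exclude time $f(k)\,\poly(n)$ for arbitrary $f$ under PETH alone.

\end{document}
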